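\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\tO}{\widetilde{\calO}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Esep}{E^{\mathrm{sep}}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}

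\title{Drinfeld's lemma for power series and a short proof of the multivariate $(\phi,\Gamma)$-module equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K_1,\dots,K_n$ be finite extensions of $\Q_p$. Carter, Kedlaya, and Z\'abr\'adi showed that continuous $p$-adic representations of $G_{K_1}\times\cdots\times G_{K_n}$ are equivalent to \'etale $(\phi,\Gamma)$-modules over each of four rings of series in $n$ variables. Their proof rests on Drinfeld's lemma for diamonds and on two descent arguments for overconvergence. We prove the same theorem by linear algebra over power series rings. The geometry is replaced by the boundedness of orbits under the partial Frobenius maps, and the overconvergent module of a representation is obtained from a product of commuting univariate period matrices. We include a short proof of the univariate theorem of Cherbonnier--Colmez, so that no overconvergence theorem is assumed.
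\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $p$ be a prime, fixed once and for all. Fontaine \cite{Fontaine} classified the continuous $p$-adic representations of the Galois group of a $p$-adic field by \emph{\'etale $(\phi,\Gamma)$-modules}, and Cherbonnier--Colmez \cite{CC} proved that these modules are overconvergent. For powers of $G_{\Q_p}$, the first result was extended by Z\'abr\'adi \cite{Zabradi} and the second by Pal--Z\'abr\'adi \cite{PZ}. Carter, Kedlaya, and Z\'abr\'adi \cite{CKZ} then treated arbitrary finite extensions of $\Q_p$, over perfect as well as imperfect coefficient rings.

The proof in \cite{CKZ} starts from Drinfeld's lemma for diamonds \cite{KedlayaSSS,SW}. It passes from a product of diamonds to the coefficient ring by means of an extension theorem for bounded functions, and then obtains overconvergence by a descent along Frobenius followed by a decompletion in each variable. Marquis \cite{Marquis} has adapted the geometric part to Lubin--Tate towers. Ray--Wei--Z\'abr\'adi \cite{RWZ} have extended the method of \cite{Zabradi} to more general fields, modulo $p$ and over the imperfect ring. Poyeton--Vanni \cite{PV} have constructed the overconvergent modules, also in families, by Tate--Sen descent.

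Our aim is to prove the main theorem of \cite{CKZ}, for all four coefficient rings, without adic spaces, diamonds, almost mathematics, or Tate--Sen descent.

\subsection{Main results}

Put $\Delta=\{1,\dots,n\}$, let $K_1,\dots,K_n$ be finite extensions of $\Q_p$, and put $G_\Delta=\prod_i G_{K_i}$. The following is \cite[Theorem~1.1]{CKZ}, in the form with possibly distinct factors given in \cite[\S 8]{CKZ}.

\begin{thm}[see Theorem~\ref{equivalence}]\label{main}
Continuous representations of $G_\Delta$ on finite free $\Z_p$-modules form a category canonically equivalent to that of projective \'etale $(\phi_\Delta,\Gamma_\Delta)$-modules over $S$, where $S$ is any of the rings
\[
\calO_{\calE_\Delta},\qquad \tO_{\calE_\Delta},\qquad \calO^\dagger_{\calE_\Delta},\qquad \tO^\dagger_{\calE_\Delta}.
\]
The same holds for finite-dimensional $\Q_p$-representations and the rings $S[1/p]$.
\end{thm}

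The rings are recalled in Section~\ref{sec:notation}; a tilde indicates that fractional exponents are allowed, and a dagger indicates overconvergence. As in \cite{CKZ}, the action of $\Gamma_\Delta$ is not assumed to be continuous. The proof also separates the variables.

\begin{thm}[see Theorem~\ref{equivalence}]\label{separated}
Each module over $S$ in Theorem~\ref{main} is free. It has a basis in which, for every $i$, the matrices of $\phi_i$ and of all elements of $\Gamma_{K_i}$ are overconvergent and involve only the $i$-th factor.
\end{thm}

\subsection{Power series and Drinfeld's lemma}

The main point is to trivialize a module with commuting partial Frobenius maps (Theorem~\ref{drinfeld}). Modulo $p$, everything follows from one fact: the vectors with bounded orbit under the total Frobenius form a bounded set $M^+$, which every partial Frobenius preserves. We use this three times.
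\begin{enumerate}
\item After completing at one monomial valuation, there is a projection which discards fractional exponents. Moving it by partial Frobenius maps bounds its poles, so it preserves the original module. This removes the fractional exponents.
\item Over the field $\F_p\ls{X_1}\cdots\ls{X_n}$, the set $M^+$ is a lattice to which Lang's theorem applies. This produces invariant vectors, one variable at a time.
\item An iterated Laurent series with bounded orbit is a power series. Hence the invariant vectors are defined over the ring we started from.
\end{enumerate}
Full faithfulness over the four rings then comes from two short estimates. For essential surjectivity, we choose a univariate period matrix for $G_{K_i}$ inside the algebra generated by the image of $G_{K_i}$. These matrices commute, and their product is a multivariate period matrix.

The closest earlier arguments are those of \cite{Zabradi,PZ}. The set $M^+$ is taken from Colmez \cite{Colmez} and, in several variables, from \cite[\S 2.2]{Zabradi}. Induction on the number of variables is also the strategy of \cite{Zabradi}; working over a field spares us the construction of the lattice $D^{+*}_{\overline{\alpha}}$ needed there. The use of Lang's theorem goes back to Drinfeld \cite{Drinfeld}, and partial Frobenius maps are used to propagate a bound in \cite[\S 4.3]{CKZ}. Pal--Z\'abr\'adi already deduce the overconvergence of representations from the univariate case, and obtain a basis as in Theorem~\ref{separated} for one index at a time; our product formula is a symmetric version of this. Section~\ref{sec:CC} rearranges ideas of Cherbonnier--Colmez, notably their estimate for $\gamma-1$ on the kernel of $\psi$ (see also \cite[\S 2.5]{KedlayaNew}).

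We do not treat the comparison with Galois cohomology \cite[Theorem~1.2]{CKZ}, which is deduced there from Theorem~\ref{main} and \cite{PZ}.

\section{Notation}\label{sec:notation}

\subsection{The univariate case}

We recall the standard constructions of \cite{Wintenberger,Fontaine}.

\begin{nota}\label{univariate}
Let $\chi$ be the cyclotomic character. For $K/\Q_p$ finite, let $H_K$ be the kernel of $\chi$ on $G_K$, and put $\Gamma_K=G_K/H_K$. The theory of the field of norms provides a separable closure $\Esep$ of $\F_p\ls{\epsilon-1}$ with a continuous isometric action of $G_{\Q_p}$. This action satisfies $g(\epsilon)=\epsilon^{\chi(g)}$ and identifies $H_{\Q_p}$ with $\Gal(\Esep/\F_p\ls{\epsilon-1})$. Put $E_K=(\Esep)^{H_K}$, and let $\tE_K$ be its completed perfect closure, with valuation ring $\tE_K^+$. For $L/K$ finite, $\tE_L=\tE_K\otimes_{E_K}E_L$.

Let $\calO_{\calE(K)}\subset W(\tE_K)$ be Fontaine's ring: the unramified extension, with residue field $E_K$, of the $p$-adic completion of $\Z_p\ls{[\epsilon]-1}$. It is stable under the Frobenius $\phi$ and under $\Gamma_K$. Let $\bA$ be the $p$-adic completion of $\bigcup_K\calO_{\calE(K)}$. Then $\bA/p\bA=\Esep$ and $\bA^{H_K}=\calO_{\calE(K)}$.

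A Witt vector $\sum_jp^j[x_j]$ is \emph{overconvergent} if the valuation of $x_j$ is bounded below by an affine function of $j$. There is an overconvergent $\varpi\in\calO_{\calE(K)}$ whose reduction $X$ is a uniformizer of $E_K$ \cite[Definition~2.1.4]{KedlayaNew}. We write $E_K=k\ls{X}$, with $k$ finite.
\end{nota}

\subsection{Product constructions}

\begin{nota}\label{products}
Let $k_i,X_i,\varpi_i$ be as above for the field $K_i$. Put
\[
H_\Delta=\prod_iH_{K_i},\qquad \Gamma_\Delta=\prod_i\Gamma_{K_i},\qquad k_\Delta=k_1\otimes_{\F_p}\cdots\otimes_{\F_p}k_n,\qquad X_\Delta=X_1\cdots X_n.
\]
Let $R_\Delta^+$ be the $(X_1,\dots,X_n)$-adic completion of $\tE_{K_1}^+\otimes_{\F_p}\cdots\otimes_{\F_p}\tE_{K_n}^+$, and put $R_\Delta=R_\Delta^+[1/X_\Delta]$. Thus $R_\Delta$ consists of the series
\[
\sum_{a\in\Z[1/p]^n}c_aX^a\qquad(c_a\in k_\Delta)
\]
whose support is bounded below in each coordinate and meets each bounded set in a finite set. Let $E_\Delta\subset R_\Delta$ and $E^+_\Delta\subset R_\Delta^+$ be the subrings of series with integer exponents.

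Put $\tO=\tO_{\calE_\Delta}=W(R_\Delta)$. Let $\calO=\calO_{\calE_\Delta}$ be the $p$-adic completion of
\[
W(k_\Delta)\ps{\varpi_1,\dots,\varpi_n}[(\varpi_1\cdots\varpi_n)^{-1}],
\]
regarded as a subring of $\tO$. Its reduction modulo $p$ is $E_\Delta$. For $f=\sum c_aX^a\in E_\Delta$, put $\hat f=\sum[c_a]\varpi^a$. Each element of $\calO$ is uniquely of the form $\sum_{j\ge0}p^j\hat f_j$ with $f_j\in E_\Delta$.

On all these rings, $\phi_i$ denotes the Frobenius of the $i$-th factor, and $\Gamma_\Delta$ acts factor by factor. We write $\phi_\Delta$ for the monoid generated by the $\phi_i$, and $\phi=\phi_1\cdots\phi_n$. Modulo $p$, the map $\phi$ is the $p$-th power map.
\end{nota}

\begin{defn}
The \emph{pole order} $w(f)$ of $f\in R_\Delta$ is the infimum of the $s\in\Z[1/p]_{\ge0}$ with $X_\Delta^sf\in R_\Delta^+$. For $x=\sum_jp^j[x_j]\in\tO$, put $w_m(x)=\max_{j\le m}w(x_j)$. For a matrix, take the maximum over the entries. Define
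\begin{align*}
\tO^\dagger=\tO^\dagger_{\calE_\Delta}&=\{x\in\tO: w_m(x)=O(m)\text{ as }m\to\infty\},\\
\calO^\dagger=\calO^\dagger_{\calE_\Delta}&=\Big\{\sum_jp^j\hat f_j\in\calO: w(f_j)=O(j)\text{ as }j\to\infty\Big\}.
\end{align*}
In each case, the condition says that the Gauss norm $|\cdot|_r$ of \cite[\S 2.2]{CKZ} is finite for some $r>0$.
\end{defn}

For $s\in\Z[1/p]_{\ge0}$, we have $w_m(x)\le s$ if and only if $[X_\Delta^s]x\in W(R_\Delta^+)+p^{m+1}\tO$. From this and the formula $xy=\sum_{i,j}p^{i+j}[x_iy_j]$ we get
\begin{equation}\label{rules}
\begin{gathered}
w_m(x\pm y)\le\max\{w_m(x),w_m(y)\},\qquad w_m(xy)\le\max_{i+j=m}\big(w_i(x)+w_j(y)\big),\\
w_{m+1}(px)=w_m(x),\qquad w_m(\phi x)=p\,w_m(x),\qquad w_m(\gamma x)=w_m(x)\quad(\gamma\in\Gamma_\Delta).
\end{gathered}
\end{equation}

\begin{lem}\label{growth}
\begin{enumerate}
\item[(a)] If $u\in\tO^\dagger$ is congruent to $1$ modulo $p$, there is a $c$ such that $w_m(u^a)\le cm$ for all $a\in\Z$ and $m\ge0$.
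\item[(b)] There is a $c_0\ge0$ such that $w_m(\hat f)\le w(f)+c_0m$ for all $f\in E_\Delta$ and $m\ge0$.
\item[(c)] We have $\calO^\dagger=\calO\cap\tO^\dagger$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{rules}, the $x$ with $w_m(x)\le cm$ for all $m$ form a $p$-adically closed subring. For large $c$ it contains $u$, hence also $u^{-1}=\sum_j(1-u)^j$.

(b) Put $u_i=\varpi_i/[X_i]$. Modulo $p^{m+1}$, the product $u^a=\prod_iu_i^{a_i}$ depends only on $a$ modulo $p^m$. Hence $\hat f$ is congruent to a finite sum of terms $u^ay$ with $y\in[X_\Delta]^{-w(f)}W(R_\Delta^+)$. Now apply (a) to each $u_i$.

(c) Let $x=\sum_jp^j\hat f_j$ and $c\ge c_0$. Suppose that $w(f_j)\le c(j+1)$ for all $j<m$. By (b), the partial sum $y=\sum_{j<m}p^j\hat f_j$ satisfies $w_m(y)\le c(m+1)$. Since $w_m(x-y)=w(f_m)$, the conditions $w(f_m)\le c(m+1)$ and $w_m(x)\le c(m+1)$ are equivalent. By induction, one holds for all $m$ if and only if the other does.
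\end{proof}

\begin{nota}
For $n=1$, the valuation of $E_K$ extends to $\bigcup_L\tE_L$. So $w_m$ extends to $\bA$, where \eqref{rules} and Lemma~\ref{growth}(a) remain valid. Let $\bA^\dagger$ be the ring of overconvergent elements of $\bA$. By Lemma~\ref{growth}, it is a local ring with maximal ideal $(p)$ and residue field $\Esep$, and $(\bA^\dagger)^{H_K}$ is the univariate ring $\calO^\dagger_{\calE(K)}$.
\end{nota}

\begin{nota}
For a finite Galois extension $L/\Q_p$ containing all $K_i$, let $R_L$ be the ring $R_\Delta$ formed from $(L,\dots,L)$. The ring $\tE_L^+$ has a finite free $\tE_{K_i}^+$-submodule whose quotient is killed by a power of $X_i$. Hence $R_L$ is obtained from $R_\Delta$ by base change along the $n$ Galois extensions $E_L/E_{K_i}$. Put $\Rbar=\bigcup_LR_L$. This is a perfect ring with commuting actions of $\phi_\Delta$ and $G_\Delta$.
\end{nota}

\begin{lem}\label{invariants}
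We have $\Rbar^{H_\Delta}=R_\Delta$ and $\Rbar^{\phi_\Delta}=\F_p$. Consequently $W(\Rbar)^{H_\Delta}=\tO$ and $W(\Rbar)^{\phi_\Delta}=\Z_p$.
\end{lem}
\begin{proof}
The first equality is Galois theory. The support of a series fixed by $\phi$ is stable under division by $p$ and has no accumulation point, so the series is constant. A constant fixed by the Frobenius of each tensor factor lies in $\F_p$.
\end{proof}

\subsection{$(\phi,\Gamma)$-modules}

\begin{defn}
Let $S$ be a ring with commuting endomorphisms $\phi_1,\dots,\phi_n$. An \emph{\'etale $\phi_\Delta$-module} over $S$ is a finite projective $S$-module $M$ with commuting semilinear maps $\phi_i$ whose linearizations $\phi_i^*M\to M$ are bijective. Projectivity is thus part of our convention. \'Etale $\phi$-modules are defined in the same way.

For $S$ one of $\calO,\tO,\calO^\dagger,\tO^\dagger$, an \emph{\'etale $(\phi_\Delta,\Gamma_\Delta)$-module} has in addition a semilinear action of the abstract group $\Gamma_\Delta$, commuting with $\phi_\Delta$. Over $S[1/p]$, the \'etale $(\phi_\Delta,\Gamma_\Delta)$-modules are by definition those of the form $M[1/p]$ with $M$ \'etale over $S$.
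\end{defn}

These categories have tensor products and duals, with $(\phi_i\ell)(\phi_ix)=\phi_i(\ell(x))$ for $\ell\in M^\vee$ and $x\in M$. A \emph{coordinate system} on $M$ is a finite family of pairs $(e_j,\ell_j)\in M\times M^\vee$ such that $x=\sum_j\ell_j(x)e_j$ for all $x$. One exists by projectivity. Since $\phi_i(M)$ generates $M$, the family $(\phi_ie_j,\phi_i\ell_j)$ is again a coordinate system.

We need two standard facts in characteristic $p$, where $\phi$ is the $p$-th power map.

\begin{thm}[Lang, Fontaine {\cite[\S A1.2]{Fontaine}}]\label{lang}
An \'etale $\phi$-module $M$ over a field $F$ of characteristic $p$ acquires a $\phi$-fixed basis over a finite separable extension. The functor $M\mapsto(M\otimes_FF^{\mathrm{sep}})^\phi$ is an equivalence onto the finite-dimensional continuous $\F_p$-representations of $\Gal(F^{\mathrm{sep}}/F)$.
\end{thm}

\begin{lem}[compare {\cite[Proposition~3.2.13]{KL}}]\label{fitting}
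Over a domain $S$ of characteristic $p$, a finitely presented module $N$ with $\phi^*N\simeq N$ is projective. In particular, a generically surjective morphism of \'etale $\phi$-modules over $S$ is surjective.
\end{lem}
\begin{proof}
Each Fitting ideal $I$ of $N$ is finitely generated and satisfies $I=\phi(I)S\subseteq I^2$. It is therefore $0$ or $S$, so $N$ is projective. For the second claim, take $N$ to be the cokernel, which is torsion.
\end{proof}

\section{Drinfeld's lemma for power series}

This section is devoted to the following statement, in which $\Gamma_\Delta$ plays no part.

\begin{thm}\label{drinfeld}
Every \'etale $\phi_\Delta$-module over $\Rbar$ or over $W(\Rbar)$ has a basis fixed by $\phi_\Delta$.
\end{thm}

Within this section, $E^+,E,R^+,R$ denote the series rings of Notation~\ref{products} with coefficients in $\F_p$ in place of $k_\Delta$. They are domains, $E$ is noetherian, and $\phi_i$ acts by multiplying the $i$-th exponent by $p$.

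\subsection{Bounded orbits}

\begin{defn}
Let $(S^+,t)$ be $(E^+,X_\Delta)$, $(R^+,X_\Delta)$, or $(\kappa\ps{X},X)$ for a field $\kappa$ of characteristic $p$. Let $M$ be an \'etale $\phi$-module over $S=S^+[1/t]$. A subset of $M$ is \emph{bounded} if it lies in a finitely generated $S^+$-submodule. Let $M^+$ be the $S^+$-module of those $x\in M$ for which $\{\phi^r x\}_{r\ge0}$ is bounded.
\end{defn}

\begin{lem}\label{bounded}
The module $M^+$ is bounded, and $M=M^+[1/t]$. It is stable under any operator on $M$ which commutes with $\phi$ and is semilinear for an endomorphism of $S$ preserving $S^+$.
\end{lem}
\begin{proof}
Such an operator takes bounded sets to bounded sets, which proves the last claim. Let $N$ be a finitely generated $S^+$-submodule with $M=N[1/t]$, and choose $c\ge0$ with $\phi(N)\subseteq t^{-c}N$. Then $t^cN$ is stable under $\phi$, so $M=M^+[1/t]$.

The same holds for $M^\vee$, so there is a coordinate system with all $\ell_j\in(M^\vee)^+$. For $x\in M^+$, the elements $\ell_j(x)^{p^r}=(\phi^r\ell_j)(\phi^rx)$ have bounded pole order. Hence $\ell_j(x)\in S^+$, and $M^+\subseteq\sum_jS^+e_j$.
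\end{proof}

\subsection{Descent from $R$ to $E$}

The perfect closure of $E$ is not $X_\Delta$-adically dense in $R$ when $n\ge2$, as the series $\sum_jX_1^jX_2^{1/p^j}$ shows. We therefore descend over a completion first, and use the partial Frobenius maps to come back.

\begin{nota}
Fix positive reals $\lambda_1,\dots,\lambda_n$ which are linearly independent over $\Q$. Let $\tF$ be the set of formal sums $\sum c_aX^a$, with $a\in\Z[1/p]^n$ and $c_a\in\F_p$, having only finitely many terms with $\lambda\cdot a$ below any given bound. Let $v$ be the least value of $\lambda\cdot a$ on the support, and let $F\subset\tF$ consist of the sums with integer exponents.

A nonzero sum has a unique leading term, so $F$ and $\tF$ are complete valued fields, and $\tF$ is the completed perfect closure of $F$. An element of $\tF$ lies in $R$ exactly when its exponents are bounded below in each coordinate, and $R\cap F=E$.

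Let $T_i\colon\tF\to\tF$ discard the terms with $a_i\notin\Z$, and put $T=T_1\cdots T_n$. These commuting projections are $F$-linear and do not decrease $v$.
\end{nota}

\begin{prop}\label{deperfect}
Every \'etale $\phi_\Delta$-module $M$ over $R$ has the form $M_0\otimes_ER$ for an \'etale $\phi_\Delta$-module $M_0$ over $E$.
\end{prop}
\begin{proof}
By Krasner's lemma, $F$ and $\tF$ have the same absolute Galois group. Theorem~\ref{lang} therefore gives an \'etale $\phi$-module $D$ over $F$ with $M\otimes_R\tF=D\otimes_F\tF$. Fix a basis of $D$, and use it to define $v$, $T_i$, and $T$ coordinatewise on $D\otimes_F\tF$ and on its dual. We will show that $M_0=M\cap D$ works.

\emph{Step 1: a formula for $T_i$.} We claim that for every $x\in M$ and every coordinate system $(e_j,\ell_j)$ on $M$,
\begin{equation}\label{limit}
T_ix=\lim_{r\to\infty}\sum_jT_i\big((\phi^r\ell_j)(x)\big)\,\phi^re_j.
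\end{equation}
For $\ell\in D^\vee\otimes_F\tF$, put $\delta(\ell)=T_i(\ell(x))-\ell(T_ix)$. The map $\delta$ is additive, vanishes on $D^\vee$, and satisfies $v(\delta(\ell))\ge v(\ell)+v(x)$. Expanding $T_ix$ in the coordinate system $(\phi^re_j,\phi^r\ell_j)$ shows that the $r$-th sum in \eqref{limit} differs from $T_ix$ by $\sum_j\delta(\phi^r\ell_j)\,\phi^re_j$.

Choose $c\ge0$ with $v(\phi y)\ge pv(y)-c$ on $D\otimes_F\tF$ and on its dual. Then $v(\phi^ry)\ge p^r(v(y)-c)$. Write $\ell_j=\ell_j'+\ell_j''$, where the coordinates of $\ell_j'$ are finite sums of monomials and $v(\ell_j'')+v(e_j)\ge2c+1$. For large $r$ we have $\phi^r\ell_j'\in D^\vee$, so
\[
v\big(\delta(\phi^r\ell_j)\,\phi^re_j\big)=v\big(\delta(\phi^r\ell_j'')\,\phi^re_j\big)\ge p^r+v(x).
\]
This proves \eqref{limit}.

\emph{Step 2: $T_i$ preserves $M$.} The partial Frobenius maps are bijective on $R$, hence on $M$ and $M^\vee$. Let $\sigma=\prod_{h\ne i}\phi_h^{b_h}$ with $b_h\in\Z$. It acts on arbitrary formal sums by rescaling the exponents, and there it commutes with $T_i$. Compare \eqref{limit} for $x$ and $(e_j,\ell_j)$ with \eqref{limit} for $\sigma x$ and $(\sigma e_j,\sigma\ell_j)$. In a convergent sequence in $\tF$ each coefficient is eventually constant, so we obtain an equality of formal sums
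\begin{equation}\label{equivariance}
\sigma\big(\ell(T_ix)\big)=(\sigma\ell)(T_i\sigma x)\qquad(x\in M,\ \ell\in M^\vee).
\end{equation}

Now take $x\in M^+$ and $\ell\in(M^\vee)^+$. By Lemma~\ref{bounded}, $\sigma x$ and $\sigma\ell$ remain in bounded sets as $\sigma$ varies. So the right side of \eqref{equivariance} has valuation at least $-c'$, for some $c'$ independent of $\sigma$. Each exponent $a$ occurring in $\ell(T_ix)$ therefore satisfies
\[
\lambda_ia_i+\sum_{h\ne i}p^{b_h}\lambda_ha_h\ge-c'\qquad\text{for all }(b_h)\in\Z^{n-1}.
\]
Letting one $b_h$ tend to $+\infty$ gives $a_h\ge0$. Letting all of them tend to $-\infty$ gives $a_i\ge-c'/\lambda_i$. Thus $\ell(T_ix)\in R$. After inverting $X_\Delta$, this holds for all $x\in M$ and $\ell\in M^\vee$. Hence $T_iM\subseteq M$, and \eqref{equivariance} says that $T_i$ commutes on $M$ with $\phi_h^{\pm1}$ for $h\ne i$.

\emph{Step 3: the descended module.} By Step 2, $M_0=T(M)$ is the intersection of the sets $\{x\in M:T_ix=x\}$. The $i$-th of these sets is stable under $\phi$ and under $\phi_h^{\pm1}$ for $h\ne i$, hence under $\phi_i$. So $M_0$ is stable under $\phi_\Delta$.

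If $\ell\in D^\vee$ kills $M_0$, then $T(X^a\ell(x))=\ell(T(X^ax))=0$ for all $x\in M$ and $a\in\Z[1/p]^n$, whence $\ell=0$. Thus $M_0$ spans $D$. Likewise $M^\vee\cap D^\vee$ contains a basis of $D^\vee$, which embeds $M_0$ into $(R\cap F)^d=E^d$ for $d=\dim D$. Therefore $M_0$ is finitely generated over $E$, of generic rank $d$.

The monomials $X^b$ with $b\in\{0,\dots,p-1\}^n$ form a basis of $F$ over $\phi(F)$, and of $E$ over $\phi(E)$. Each $x\in D$ is thus uniquely of the form $\sum_bX^b\phi(x_b)$ with $x_b\in D$, and we have $x_b=T(\phi^{-1}(X^{-b}x))$. If $x\in M_0$, this formula shows that $x_b\in M_0$. Hence $\phi^*M_0\to M_0$ is bijective, and $M_0$ is projective by Lemma~\ref{fitting}. Each $\phi_i^*M_0\to M_0$ is surjective because $\phi(M_0)\subseteq\phi_i(M_0)$, and so bijective by comparison of ranks. Finally, $M_0\otimes_ER\to M$ is generically bijective, hence bijective by Lemma~\ref{fitting}.
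\end{proof}

\subsection{Iterated Laurent series}

\begin{nota}
Let $\Omega=\F_p\ls{X_1}\cdots\ls{X_n}$. This field contains $E$, and $\phi_\Delta$ acts on it by rescaling exponents. Put $E_i=\F_p\ls{X_i}$. Given finite separable extensions $E_i'/E_i$ and an \'etale $\phi_\Delta$-module $M$ over $E$ or $\Omega$, write
\[
M'=M\otimes_{E_1}E_1'\otimes_{E_2}\cdots\otimes_{E_n}E_n',
\]
where each $E_i$ acts through $M$. Here $\phi_i$ acts on $E_i'$ by Frobenius and on $E_h'$ trivially for $h\ne i$. By separability, $M'$ is again an \'etale $\phi_\Delta$-module over $E$ or $\Omega$. It is also a module over the ring $E'$ or $\Omega'$, respectively.
\end{nota}

\begin{lem}\label{onevariable}
Let $\kappa$ be a field of characteristic $p$. Let $\sigma$ act on $\kappa\ls{X_n}$ by raising the coefficients to the $p$-th power, and let $\tau$ act by $X_n\mapsto X_n^p$. Let $M$ be an \'etale module over $\kappa\ls{X_n}$ for the pair $(\sigma,\tau)$. Then there is a finite separable extension $E_n'/E_n$ such that $M\otimes_{E_n}E_n'$ is generated over $\kappa\ls{X_n}\otimes_{E_n}E_n'$ by $\tau$-fixed elements.
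\end{lem}
\begin{proof}
Suppose first that $\kappa$ is algebraically closed. By Lemma~\ref{bounded}, applied with $\phi=\sigma\tau$, the module $M^+$ is a $\kappa\ps{X_n}$-lattice on which $\sigma$ is bijective. By Theorem~\ref{lang}, it has a basis fixed by $\sigma$ modulo $X_n$. Since $\sigma-1$ is surjective on $\kappa$, we can correct this basis modulo successive powers of $X_n$, and in the limit obtain a $\sigma$-fixed basis. Its $E_n$-span is $M^\sigma$, which is therefore an \'etale $\tau$-module over $E_n$. By Theorem~\ref{lang} again, $M^\sigma$ has a $\tau$-fixed basis over some $E_n'$.

In general, choose $E_n'$ to work over an algebraic closure $\bar\kappa$. Put $M_1=M\otimes_{E_n}E_n'$, and let $Q$ be its quotient by the submodule generated by $M_1^\tau$. A $\kappa$-linear form $\mu\colon\bar\kappa\to\kappa$, applied to coefficients, gives a $\kappa\ls{X_n}$-linear map $\bar\kappa\ls{X_n}\to\kappa\ls{X_n}$ commuting with $\tau$. So if $y\in M_1\otimes_{\kappa\ls{X_n}}\bar\kappa\ls{X_n}$ is fixed by $\tau$, then $(1\otimes\mu)(y)\in M_1^\tau$ for every $\mu$. It follows that $y$ maps to zero in $Q\otimes_{\kappa\ls{X_n}}\bar\kappa\ls{X_n}$. Such elements $y$ generate, so $Q=0$.
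\end{proof}

\begin{prop}\label{iterated}
For every \'etale $\phi_\Delta$-module $M$ over $\Omega$, there are finite separable extensions $E_i'/E_i$ such that $M'$ is generated over $\Omega'$ by $\phi_\Delta$-fixed elements.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $\Omega=\kappa\ls{X_n}$, and choose $E_n'$ by Lemma~\ref{onevariable} with $\sigma=\phi_1\cdots\phi_{n-1}$ and $\tau=\phi_n$. Put $M_1=M\otimes_{E_n}E_n'$ and $N=M_1^\tau$.

The map $N\otimes_\kappa\Omega\to M_1$ is injective. Otherwise, take a shortest $\Omega$-linear relation among $\kappa$-independent elements of $N$, with one coefficient equal to $1$. Applying $\tau$ and subtracting shows that all its coefficients lie in $\Omega^\tau=\kappa$, a contradiction.

Hence $N$ is finite-dimensional over $\kappa$. It is \'etale for $\phi_1,\dots,\phi_{n-1}$, because these maps preserve $\Omega$-linear independence in $M_1$. Apply the induction hypothesis to $N$ to choose $E_1',\dots,E_{n-1}'$. The resulting generators are also fixed by $\phi_n$, and they generate $M'$ over $\Omega'$.
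\end{proof}

\begin{lem}\label{return}
For every \'etale $\phi_\Delta$-module $M$ over $E$, we have $(M\otimes_E\Omega)^{\phi_\Delta}=M^{\phi_\Delta}$.
\end{lem}
\begin{proof}
We first show by induction on $n$ that if the $\phi_\Delta$-orbit of $f\in\Omega$ lies in a finitely generated module $\sum_jE^+g_j\subset\Omega$, then $f\in E^+$. Write $f=\sum_ef_eX_n^e$. The $X_n$-adic valuations of the $\phi_n^rf$ are bounded below, so $f_e=0$ for $e<0$. The orbit of $f_e$ under $\phi_1,\dots,\phi_{n-1}$ lies in the $\F_p\ps{X_1,\dots,X_{n-1}}$-module generated by the coefficients of the $g_j$ in $X_n$-degrees at most $e$. Only finitely many of these are nonzero, so $f_e\in\F_p\ps{X_1,\dots,X_{n-1}}$ by induction.

Now let $y\in M\otimes_E\Omega$ be fixed by $\phi_\Delta$, and let $\ell\in(M^\vee)^+$. For $\sigma\in\phi_\Delta$ we have $\sigma(\ell(y))=(\sigma\ell)(y)$, and the $\sigma\ell$ form a bounded set by Lemma~\ref{bounded}. By the first paragraph, $\ell(y)\in E^+$. Such $\ell$ generate $M^\vee$, so $y\in M$.
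\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{drinfeld}]
Let $M$ be an \'etale $\phi_\Delta$-module over $\Rbar$. Being given by finitely many data, it descends to an \'etale $\phi_\Delta$-module $M_L$ over some $R_L$. Write $E_L=k\ls{X}$, and take the $X_i$ to be copies of $X$, so that $R_L=k^{\otimes n}\otimes_{\F_p}R$. By restriction of scalars $M_L$ is \'etale over $R$, so Proposition~\ref{deperfect} gives $M_L=M_0\otimes_ER$. Then $M$ is a quotient of $M_0\otimes_E\Rbar$.

Choose $E_1',\dots,E_n'$ by applying Proposition~\ref{iterated} to $M_0\otimes_E\Omega$. Finitely many $\phi_\Delta$-fixed elements generate $M_0'\otimes_E\Omega$ over $\Omega'$, and they lie in $M_0'$ by Lemma~\ref{return}. They define a generically surjective morphism $(E')^s\to M_0'$ of \'etale $\phi$-modules over $E$, which is surjective by Lemma~\ref{fitting}. Embedding each $E_i'$ into $\Esep$ over $\F_p\ls{X}$ gives a $\phi_\Delta$-equivariant $E$-algebra map $E'\to\Rbar$. Hence $M$ is generated by $\phi_\Delta$-fixed elements.

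The same applies to $M^\vee$. Choose finite $\F_p$-subspaces of $M^{\phi_\Delta}$ and $(M^\vee)^{\phi_\Delta}$ which generate $M$ and $M^\vee$. The pairing between them takes values in $\F_p$ by Lemma~\ref{invariants}, and is nondegenerate. A basis of the first subspace therefore has a dual basis in the second, so it is a basis of $M$. This proves the theorem over $\Rbar$.

We deduce the following: if $f_1,\dots,f_n\in\Rbar$ satisfy $(\phi_h-1)f_i=(\phi_i-1)f_h$ for all $h,i$, then some $g\in\Rbar$ satisfies $(\phi_i-1)g=f_i$ for all $i$. Indeed, the formulas $\phi_ix=x$ and $\phi_iy=y-f_ix$ define an \'etale $\phi_\Delta$-module with basis $x,y$. It has a fixed vector whose $y$-coordinate is nonzero. That coordinate lies in $\F_p$, so after scaling the vector is $gx+y$, and $g$ is as required.

Finally, let $M$ be \'etale over $W(\Rbar)$. It has a basis fixed modulo $p$. Suppose that a basis is fixed modulo $p^m$, and for each of its members $e$ write $\phi_ie=e+p^mf_i$. Since the $\phi_i$ commute, the previous paragraph applies to the coordinates of the $f_i$ modulo $p$. It gives $g\in M$ such that $e-p^mg$ is fixed modulo $p^{m+1}$. In the limit we obtain a fixed basis.
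\end{proof}

\section{$(\phi,\Gamma)$-modules and representations}

We now prove Theorems~\ref{main} and~\ref{separated}. Throughout, $S$ is any of the rings $\calO,\tO,\calO^\dagger,\tO^\dagger$.

\subsection{The functor $\V$}

\begin{defn}
For an \'etale $(\phi_\Delta,\Gamma_\Delta)$-module $M$ over $S$, put
\[
\V(M)=\big(M\otimes_SW(\Rbar)\big)^{\phi_\Delta},
\]
with the diagonal action of $G_\Delta$.
\end{defn}

\begin{prop}\label{functor}
The $\Z_p$-module $\V(M)$ is finite free, the action of $G_\Delta$ on it is continuous, and
\begin{equation}\label{comparison}
\V(M)\otimes_{\Z_p}W(\Rbar)=M\otimes_SW(\Rbar).
\end{equation}
The functor $\V$ commutes with tensor products and duals.
\end{prop}
\begin{proof}
Everything except continuity follows from Theorem~\ref{drinfeld} and Lemma~\ref{invariants}. The finite set $\V(M)/p^m$ lies in $M\otimes_SW(R_L)/p^m$ for some $L$, so $G_L^n$ acts on it through $\Gamma_L^n$. A subgroup of finite index $N$ in $\Gamma_L^n$ contains all $N$-th powers. These form an open subgroup, since $\Gamma_L$ is open in $\Z_p^\times$. Hence the action on $\V(M)/p^m$ has open kernel.
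\end{proof}

\subsection{Full faithfulness}

\begin{lem}\label{fixed}
For every \'etale $\phi$-module $M$ over $S$, we have $(M\otimes_S\tO)^\phi=M^\phi$.
\end{lem}
\begin{proof}
Let $y\in(M\otimes_S\tO)^\phi$, choose a coordinate system on $M$, and let $x$ be the column with entries $\ell_j(y)$. Then
\[
x=A\phi(x),\qquad\phi(x)=Bx,
\]
where $A_{jh}=\ell_j(\phi e_h)$ and $B_{jh}=(\phi\ell_j)(e_h)$ lie in $S$. We must show that $x$ has entries in $S$. By Lemma~\ref{growth}(c), it suffices to show that they lie in $\tO^\dagger$ if $S\subseteq\tO^\dagger$, and in $\calO$ if $S\subseteq\calO$.

In the first case, \eqref{rules} gives $p\,w_m(x)\le w_m(B)+w_m(x)$, so $w_m(x)=O(m)$.

In the second case, consider a column $z$ over $R_\Delta$ such that $z-A\phi(z)$ has entries in $E_\Delta$. Let $d_r$ be the least total degree of a monomial in $z$ whose exponent is not in $p^{-r}\Z^n$, with $d_r=\infty$ if there is none. Then $d_r\to\infty$. If $c\ge0$ and all monomials in $A\bmod p$ have total degree at least $-c$, then $d_r\ge pd_{r+1}-c$. Hence $d_0\ge p^r(d_r-c)$ for all $r$, so $d_0=\infty$ and $z$ has entries in $E_\Delta$.

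Now suppose that $x=x'+p^mx''$ with $x'$ over $\calO$, as is true for $m=0$. The entries of $x''-A\phi(x'')$ lie in $\tO\cap p^{-m}\calO=\calO$. Taking $z=x''\bmod p$ shows that $x$ is congruent modulo $p^{m+1}$ to a column over $\calO$. We conclude by induction and the completeness of $\calO$.
\end{proof}

\begin{prop}\label{ff}
The functor $\V$ is fully faithful.
\end{prop}
\begin{proof}
By projectivity and Lemmas~\ref{invariants} and~\ref{fixed},
\[
\V(M)^{G_\Delta}=(M\otimes_S\tO)^{\phi_\Delta,\Gamma_\Delta}=M^{\phi_\Delta,\Gamma_\Delta}.
\]
For $M=M_1^\vee\otimes M_2$, this identifies the morphisms $\V(M_1)\to\V(M_2)$ with the morphisms $M_1\to M_2$.
\end{proof}

\subsection{Essential surjectivity}

We use the following univariate statement, whose proof is given in Section~\ref{sec:CC}.

\begin{thm}[Cherbonnier--Colmez \cite{CC}]\label{CC}
Let $K/\Q_p$ be finite, and let $V$ be a continuous representation of $G_K$ on a finite free $\Z_p$-module. Then $V\otimes_{\Z_p}\bA^\dagger$ is generated over $\bA^\dagger$ by its $H_K$-invariants.
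\end{thm}

\begin{lem}\label{period}
Let $\Lambda$ be an associative $\Z_p$-algebra which is finite free as a module, and let $\rho\colon G_K\to\Lambda^\times$ be a continuous homomorphism. Let $\phi$ and $G_K$ act on $\Lambda\otimes\bA^\dagger$ through the second factor. There is a unit $P\in\Lambda\otimes\bA^\dagger$ with $\rho(h)h(P)=P$ for all $h\in H_K$. For any such $P$, the elements
\[
P^{-1}\phi(P),\qquad P^{-1}\rho(g)g(P)\quad(g\in G_K)
\]
are units of $\Lambda\otimes\calO^\dagger_{\calE(K)}$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{CC} to $\Lambda$, on which $G_K$ acts by left multiplication. This gives elements $Q_j\in\Lambda\otimes\bA^\dagger$ with $\rho(h)h(Q_j)=Q_j$ whose reductions $\overline{Q}_j$ form a basis of $\Lambda\otimes\Esep$. The determinant of left multiplication by $\sum_jt_j\overline{Q}_j$ is a polynomial in the $t_j$. It is nonzero, because some choice of the $t_j$ in $\Esep$ gives the element $1$. Since $E_K$ is infinite, it is nonzero at some point with all $t_j\in E_K$. Then $P=\sum_j\hat t_jQ_j$ is a unit, because $\bA^\dagger$ is local.

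Each of $Q=P$, $Q=\phi(P)$, and $Q=\rho(g)g(P)$ satisfies $h(Q)=\rho(h)^{-1}Q$ for $h\in H_K$, the last because $H_K$ is normal. So $P^{-1}Q$ and its inverse are fixed by $H_K$.
\end{proof}

\begin{prop}\label{es}
Every continuous representation $(\rho,V)$ of $G_\Delta$ on a finite free $\Z_p$-module is isomorphic to $\V(M)$, for some \'etale $(\phi_\Delta,\Gamma_\Delta)$-module $M$ over $S$ with a basis as in Theorem~\ref{separated}.
\end{prop}
\begin{proof}
Let $\Lambda_i\subseteq\End(V)$ be the $\Z_p$-algebra generated by $\rho(G_{K_i})$. Choose $P_i\in\Lambda_i\otimes\bA^\dagger$ by Lemma~\ref{period}, and map $\bA^\dagger$ to $W(\Rbar)$ through the $i$-th factor. Put
\[
P=P_1\cdots P_n\in\big(\End(V)\otimes W(\Rbar)\big)^\times.
\]
For $h\ne i$, the element $P_h$ commutes with $\Lambda_i\otimes W(\Rbar)$ and is fixed by $\phi_i$ and $G_{K_i}$. Hence
\[
P^{-1}\phi_i(P)=P_i^{-1}\phi_i(P_i),\qquad P^{-1}\rho(g)g(P)=P_i^{-1}\rho(g)g(P_i)\quad(g\in G_{K_i}).
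\]
These are invertible matrices over $\calO^\dagger_{\calE(K_i)}\subseteq S$, and the second is the identity for $g\in H_{K_i}$. So
\[
M=P\cdot(V\otimes_{\Z_p}S)\subseteq V\otimes_{\Z_p}W(\Rbar)
\]
is an \'etale $(\phi_\Delta,\Gamma_\Delta)$-module, and $P$ carries a basis of $V$ to a basis of the required kind. Since $P$ is invertible, $M\otimes_SW(\Rbar)=V\otimes_{\Z_p}W(\Rbar)$. Taking $\phi_\Delta$-invariants gives $\V(M)=V$.
\end{proof}

\begin{thm}\label{equivalence}
For each $S$, the functor $\V$ is an equivalence from \'etale $(\phi_\Delta,\Gamma_\Delta)$-modules over $S$ to continuous representations of $G_\Delta$ on finite free $\Z_p$-modules, and every such module has a basis as in Theorem~\ref{separated}. Inverting $p$ gives an equivalence from \'etale $(\phi_\Delta,\Gamma_\Delta)$-modules over $S[1/p]$ to continuous finite-dimensional $\Q_p$-representations.
\end{thm}
\begin{proof}
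The first sentence combines Propositions~\ref{functor}, \ref{ff}, and~\ref{es}. Each rational category is obtained from the integral one by tensoring the groups of morphisms with $\Q_p$. For modules this follows from the definition, and for representations from the existence of a stable lattice, $G_\Delta$ being compact.
\end{proof}

\begin{rmk}
By construction, $\V$ commutes with base extension between the four rings, so these base extensions are equivalences. By \eqref{comparison}, a quasi-inverse over $\tO$ is $V\mapsto(V\otimes_{\Z_p}W(\Rbar))^{H_\Delta}$. The functor of \cite{CKZ} is given by the same formula, with $\Rbar$ replaced by a larger ring having the same $H_\Delta$-invariants. By \eqref{comparison}, the two functors agree.
\end{rmk}

\section{Overconvergence in one variable}\label{sec:CC}

In this section we prove Theorem~\ref{CC}, independently of Sections 3 and 4. A reader who accepts that theorem may omit it. We take $n=1$, and write $v$ for the valuation of $E_K=k\ls{X}$, so that $w=\max\{0,-v\}$.

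\subsection{An estimate modulo $p$}

\begin{lem}\label{estimate}
There exist $\gamma\in G_K$ and $C\ge0$ with the following property. For $a,b\in E_K$, put $q=(\gamma-1)a-(\phi-1)b$. Then there is a $u\in E_K$ such that
\[
w\big(a+(\phi-1)u\big)\le w(q)+C,\qquad p\,w\big(b+(\gamma-1)u\big)\le w(q)+C.
\]
\end{lem}
\begin{proof}
Below, $O(1)$ denotes a quantity bounded in terms of $K$ and $\gamma$. Since $E_K$ is separable over $\F_p\ls{\epsilon-1}$, each $x\in E_K$ is uniquely of the form $\sum_{j=0}^{p-1}\epsilon^j\phi(x_j)$. By equivalence of norms, $v(x)=p\min_jv(x_j)+O(1)$. Put $\psi(x)=x_0$. Then
\begin{equation}\label{psi}
\psi\phi=1,\qquad p\,w(\psi x)\le w(x)+O(1).
\end{equation}

Write $\epsilon=f(X)$ with $f\in k\ps{X}$. Then $f'\ne0$, since $\epsilon$ is not a $p$-th power. Take $\gamma$ with $\chi(\gamma)\ne1$, and put $t=v(\gamma\epsilon-\epsilon)$ and $s=v(\gamma X-X)$. If $\chi(\gamma)$ is close enough to $1$, then $\gamma$ fixes $k$ and $s>v(f')$, so Taylor's formula gives $t=s+v(f')$. We may therefore also arrange that $\chi(\gamma)\equiv1\pmod p$ and $s-1>t/p$. Put $\eta=\epsilon^{(\chi(\gamma)-1)/p}$. We have
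\[
(\gamma-1)\big(\epsilon^j\phi(x)\big)=\epsilon^j\phi\big((\eta^j-1)\gamma x+(\gamma-1)x\big).
\]
For $0<j<p$, the term $(\eta^j-1)\gamma x$ has valuation $v(x)+t/p$, while $(\gamma-1)x$ has valuation at least $v(x)+s-1$. Hence $\gamma-1$ preserves $\ker\psi$, and
\begin{equation}\label{gamma}
w(x)\le w\big((\gamma-1)x\big)+O(1)\qquad(x\in\ker\psi).
\end{equation}

Adding $((\phi-1)u,(\gamma-1)u)$ to $(a,b)$ does not change $q$. Now $a\equiv\psi a$ modulo $\ker\psi+(\phi-1)E_K$, and $w(\psi^ra)=O(1)$ for large $r$ by \eqref{psi}. So after such a change we have $a=a'+a''$ with $\psi a'=0$ and $w(a'')=O(1)$. Put $q'=(\gamma-1)a'-(\phi-1)b$, so that $w(q')\le w(q)+O(1)$. Applying $\psi$ gives $b=\psi(b-q')$. By \eqref{psi},
\[
p\,w(b)\le\max\{w(b),w(q')\}+O(1),
\]
whence $p\,w(b)\le w(q)+O(1)$. Finally $(\gamma-1)a'=q'+(\phi-1)b$, so \eqref{gamma} gives $w(a)\le w(q)+O(1)$.
\end{proof}

\subsection{Successive approximation}

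\begin{proof}[Proof of Theorem~\ref{CC}]
It suffices to prove the theorem over a finite Galois extension $L/K$. Indeed, the image of $(V\otimes\bA^\dagger)^{H_L}$ in $V\otimes\Esep$ is an $E_L$-vector space with a semilinear action of $H_K/H_L=\Gal(E_L/E_K)$. By Galois descent it is spanned by traces. These lift to $H_K$-invariants of $V\otimes\bA^\dagger$, and Nakayama's lemma applies.

We may thus assume that $G_K$ acts on $V=\Z_p^d$ by matrices $\rho(g)\equiv1\pmod p$. By the additive form of Hilbert's Theorem 90 and the completeness of $\bA$, the standard basis of $V/pV$ lifts to $(V\otimes\bA)^{H_K}$. This gives $P\in1+pM_d(\bA)$ with $\rho(h)h(P)=P$ for $h\in H_K$. Take $\gamma$ and $C$ from Lemma~\ref{estimate}. The matrices $A=P^{-1}\phi(P)$ and $B=P^{-1}\rho(\gamma)\gamma(P)$ are fixed by $H_K$ and satisfy $A\phi(B)=B\gamma(A)$. Write $A=\sum_ip^i\hat a_i$ and $B=\sum_jp^j\hat b_j$, with $a_i,b_j\in M_d(E_K)$ and $a_0=b_0=1$. Then
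\begin{equation}\label{digits}
\sum_{i,j\ge0}p^{i+j}\big(\hat a_i\,\phi(\hat b_j)-\hat b_j\,\gamma(\hat a_i)\big)=0.
\end{equation}

For $m\ge1$ and $u\in M_d(E_K)$, replacing $P$ by $P(1+p^m\hat u)$ adds $(\phi-1)u$ to $a_m$ and $(\gamma-1)u$ to $b_m$, and leaves the earlier terms unchanged. Put $c=2C+pc_0$, with $c_0$ as in Lemma~\ref{growth}. We claim that successive replacements of this kind achieve
\begin{equation}\label{target}
w(a_m)\le cm-C,\qquad p\,w(b_m)\le cm-C\qquad(m\ge1).
\end{equation}

Suppose that this holds for the indices $1,\dots,m-1$, and consider \eqref{digits} modulo $p^{m+1}$. The term $(0,0)$ vanishes. The terms $(m,0)$ and $(0,m)$ contribute $-p^mq$, where $q=(\gamma-1)a_m-(\phi-1)b_m$. For any other term with $s=m-i-j\ge0$, Lemma~\ref{growth}(b) and \eqref{rules} bound the value of $w_m$ by
\[
w(a_i)+p\,w(b_j)+pc_0s.
\]
If $i,j>0$, this is at most $c(m-s)-2C+pc_0s\le cm-2C$. If one of $i,j$ is zero, then $s\ge1$, and it is at most $c(m-s)-C+pc_0s\le cm-2C$. As $cm-2C\ge0$, we get $w(q)\le cm-2C$, including when $m=1$. Applying Lemma~\ref{estimate} to each entry now gives \eqref{target} for $m$.

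The replacements converge $p$-adically. For the limiting $P$, the matrix $A$ has entries in $\calO^\dagger_{\calE(K)}$. The equation $\phi(P)=PA$ gives $(p-1)w_m(P)\le w_m(A)=O(m)$. So $P\in1+pM_d(\bA^\dagger)$, and its columns form an $H_K$-invariant basis of $V\otimes\bA^\dagger$.
\end{proof}

\section{Future directions}

We close with two questions that the method suggests.
\begin{itemize}
\item Proposition~\ref{deperfect} uses that each factor is the completed perfect closure of a local field. The geometric argument of \cite[\S 4]{CKZ} applies to arbitrary perfectoid fields of characteristic $p$. Theorem~\ref{main} does not need that generality, but it would be interesting to reach it by power series.
\item In the basis of Theorem~\ref{separated}, each operator in the Herr complex involves a single variable. This may allow the comparison with Galois cohomology to be derived from the univariate case by a K\"unneth formula.
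\end{itemize}

\end{document}
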